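\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\zz}{\mathrm{z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\title{Triangle-free $K_{3,3}$-free graphs can be denser\\ than all bipartite ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
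Allen, Keevash, Sudakov and Verstra\"ete proved that forbidding an odd cycle of length at least $5$ lowers the Tur\'an number of $K_{3,3}$ to its bipartite value $(1+o(1))(n/2)^{5/3}$. They left open whether a triangle has the same effect. We show that it does not. Triangle-free $K_{3,3}$-free graphs exceed the bipartite value by a factor of at least $1.154$ for all large $n$, and by a factor $2^{1/3}-o(1)$ for infinitely many $n$. So the least cycle length for which the Erd\H{o}s--Simonovits conjecture holds for $K_{3,3}$ is exactly $5$. We also construct triangle-free $K_{3,5}$-free graphs with $(1/2-o(1))n^{5/3}$ edges, more than any bipartite $K_{3,5}$-free graph can have. These come from the Teichm\"uller set of the Galois ring $\GR(4,m)$. Both constructions rest on the quadratic form that governs sums of three Teichm\"uller representatives, which is anisotropic for odd $m$. As a further consequence, the largest linear triple system with no Berge triangle and no Berge $K_{3,3}$ has $(1/6+o(1))n^{5/3}$ triples.
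\end{abstract}

\section{Introduction}

For a family $\cF$ of graphs, let $\ex(n,\cF)$ be the largest number of edges in an $n$-vertex graph with no subgraph in $\cF$. Let $\zz(n,\cF)$ be the same maximum over bipartite graphs. The construction of Brown~\cite{brown} and the upper bound of F\"uredi~\cite{furedi} give
\begin{equation}\label{eq:known}
 \ex(n,K_{3,3})=(\tfrac12+o(1))\,n^{5/3},\qquad \zz(n,K_{3,3})=(1+o(1))\,(n/2)^{5/3}.
\end{equation}
Erd\H{o}s and Simonovits~\cite{es} conjectured that for every finite $\cF$ there is an odd $k$ with
\[
 \ex(n,\cF\cup\{C_3,C_5,\dots,C_k\})=(1+o(1))\,\zz(n,\cF).
\]
Write $k(\cF)$ for the least such $k\ge3$. Allen, Keevash, Sudakov and Verstra\"ete~\cite[Theorem~1.5]{aksv} proved that $\ex(n,\{F,C_k\})=(1+o(1))\,\zz(n,F)$ for every odd $k\ge5$, when $F=K_{2,t}$ with $t\ge2$ or $F=K_{3,3}$. They asked whether this extends to triangles, and posed the problem of determining $k(\cF)$~\cite[Section~1.5]{aksv}. They showed that it does not extend for $K_{2,t}$ with odd $t\ge3$. Analogous examples for some families of even cycles are in~\cite{ksv}. For $K_{3,3}$ the question was left open, and we know of no earlier triangle-free construction that improves on the bipartite constant.

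Our starting point is a recent paper on covering codes. Maharaj~\cite{maharaj} found the Hamming covering radius of the quaternary Preparata codes of~\cite{hkcss} by turning relations between Teichm\"uller representatives in $\GR(4,m)$ into quadratic equations over $\F_{2^m}$. The outcome depends on whether $Z^2+Z+1$ has a root, that is, on the parity of $m$. A related computation was used earlier by Pott and Zhou~\cite{pz} for Cayley graphs of diameter $2$. We use the same mechanism to keep triangles and large complete bipartite graphs out of a dense graph.

\paragraph{Main result.} All asymptotics are for $n\to\infty$.

\begin{theorem}\label{thm:intro}
\begin{enumerate}
\item[(a)] For $K_{3,3}$,
\[
 \liminf_{n\to\infty}\frac{\ex(n,\{C_3,K_{3,3}\})}{\zz(n,K_{3,3})}\ \ge\ \frac{11}{12}\,2^{1/3}>1.154,
 \qquad
 \limsup_{n\to\infty}\frac{\ex(n,\{C_3,K_{3,3}\})}{\zz(n,K_{3,3})}\ \ge\ 2^{1/3}.
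\]
\item[(b)] For $K_{3,5}$, we have $\ex(n,\{C_3,K_{3,5}\})\ge(\frac12-o(1))\,n^{5/3}$, and
\[
 \liminf_{n\to\infty}\frac{\ex(n,\{C_3,K_{3,5}\})}{\zz(n,K_{3,5})}\ \ge\ (4/3)^{1/3}>1.1 .
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:gamma} and~\ref{thm:G} describe the two families of graphs behind this. They yield the following.
\begin{itemize}
\item \textbf{The Erd\H{o}s--Simonovits threshold.} $k(K_{3,3})=5$ (Section~\ref{sec:bounds}).
\item \textbf{A case with unknown bipartite constant.} The asymptotics of $\zz(n,K_{3,5})$ are not needed for~(b), because our graphs exceed F\"uredi's upper bound for it. Their constant $1/2$ equals that of Brown's graphs, which contain triangles (Sections~\ref{sec:gamma} and~\ref{sec:bounds}).
\item \textbf{One triangle per edge.} There are asymptotically extremal $K_{3,3}$-free graphs in which each edge lies in exactly one triangle. Hence $\ex(n,\{K_4^-,K_{3,3}\})=(\frac12+o(1))n^{5/3}$, where $K_4^-$ is $K_4$ minus an edge (Section~\ref{sec:triples}).
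\item \textbf{Triple systems.} We determine asymptotically the largest linear triple system with no Berge triangle and no Berge $K_{3,3}$. This is a $K_{3,3}$ counterpart of the theorem of Lazebnik and Verstra\"ete~\cite{lv} on triple systems of girth five (Section~\ref{sec:triples}).
\end{itemize}

The graphs for $K_{3,5}$ are built directly from the Teichm\"uller set, so we treat them first. The graphs for $K_{3,3}$ need no Galois ring: there the equation $Z^2+Z+1=0$ is solved in matrices instead. We do not determine the exact asymptotics of either triangle-free Tur\'an number.

\section{Teichm\"uller representatives and the form $N$}\label{sec:prelim}

Throughout, $\F=\F_q$ with $3\nmid q$, and
\[
 N(u,v)=u^2+uv+v^2 .
\]
The roots of $Z^2+Z+1$ are the primitive cube roots of unity. So $N$ vanishes only at $(0,0)$ exactly when $q\equiv2\pmod3$. For $q=2^m$ this says that $m$ is odd, or equivalently that $\Tr(1)=1$, where $\Tr:\F\to\F_2$ is the absolute trace.

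Suppose for the moment that $q=2^m$. Let $\GR=\GR(4,m)$ be the Galois ring of characteristic $4$ with residue field $\F$. Let $\tau:\F\to\GR$ be the multiplicative Teichm\"uller lift, and put $\cT^*=\tau(\F^*)$. Each element of $\GR$ is $\tau(\alpha)+2\tau(\gamma)$ for a unique pair $\alpha,\gamma\in\F$, and the map $\gamma\mapsto2\tau(\gamma)$ is additive. We quote the standard formulas
\begin{equation}\label{eq:teich}
 \tau(\alpha)+\tau(\beta)=\tau(\alpha+\beta)+2\tau(\sqrt{\alpha\beta}),\qquad
 \tau(\alpha)-\tau(\beta)=\tau(\alpha+\beta)+2\tau(\sqrt{\alpha\beta}+\beta);
\end{equation}
see~\cite[Lemma~2 and Corollary~3]{maharaj}. Since $-\tau(\gamma)=\tau(\gamma)+2\tau(\gamma)$, the first formula shows that
\[
 \tau(\alpha)+\tau(\beta)+\tau(\gamma)=0\iff \gamma=\alpha+\beta\ \text{ and }\ N(\alpha,\beta)=0 .
\]
Thus for odd $m$ no three elements of $\cT^*$ sum to zero. We need to recognize unit multiples of $\cT^*$ as well.

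\begin{lemma}\label{lem:teich}
Let $q=2^m$, and let $g=\tau(a)+2\tau(\sqrt w)$, $g'=\tau(b)+2\tau(\sqrt{w'})$ and $u=1+2\tau(\sqrt c)$ with $a,b,c,w,w'\in\F$. Then $g-g'\in u\cT^*$ if and only if
\[
 a\ne b\quad\text{and}\quad w+w'=ab+ca^2+(c+1)b^2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:teich}, $g-g'=\tau(a+b)+2\tau(\sqrt{ab+b^2+w+w'})$. Also $u\tau(t)=\tau(t)+2\tau(\sqrt{ct^2})$. These are equal exactly when $t=a+b$ and $ab+b^2+w+w'=c(a+b)^2$.
\end{proof}

We now allow any characteristic other than $3$ again. The next lemma is the form in which the anisotropy of $N$ is used in Section~\ref{sec:gamma}.

\begin{lemma}\label{lem:witt}
Let $q\equiv2\pmod3$ and $\mu\in\F$. The quadratic form
\[
 P_\mu(v)=v_1(v_2+\mu v_3)+N(v_3,v_4)
\]
does not vanish identically on any $2$-dimensional subspace of $\F^4$.
\end{lemma}

\begin{proof}
Replacing $v_2$ by $v_2-\mu v_3$, we may take $\mu=0$. Suppose $P_0$ vanishes on a $2$-dimensional subspace $W$. Some nonzero $v\in W$ has $v_1=0$. Then $N(v_3,v_4)=0$, so $v=(0,v_2,0,0)$ with $v_2\ne0$. For any $v'\in W$ we get $0=P_0(v+v')-P_0(v')=v_2v_1'$. So $v'_1=0$, and as before $v'$ is a multiple of $v$. This contradicts $\dim W=2$.
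\end{proof}

\section{The graphs $\Gamma_q$ and $K_{3,5}$}\label{sec:gamma}

Let $q=2^m$ with $m$ odd. We take $q$ copies of $\GR$, indexed by $\F$, and join each pair of copies by a unit multiple of $\cT^*$. For $i\ne j$ in $\F$ put
\[
 c_{ij}=\frac{1+i+ij}{i+j},\qquad u_{ij}=1+2\tau(\sqrt{c_{ij}}),
\]
and join $(i,g)$ to $(j,g')$ when $g-g'\in u_{ij}\cT^*$. As $c_{ji}=c_{ij}+1$, we have $u_{ji}=-u_{ij}$, so this relation is symmetric.

Write $g=\tau(a)+2\tau(\sqrt{z+ia^2})$ and $g'=\tau(b)+2\tau(\sqrt{z'+jb^2})$. By Lemma~\ref{lem:teich} the two vertices are adjacent exactly when $a\ne b$ and
\[
 (i+j)(z+z')=(1+i+i^2)a^2+(i+j)ab+(1+j+j^2)b^2=N(a+b,\,ia+jb).
\]
This equation has an analogue over every field of order $q\equiv2\pmod3$, and we need these fields to reach all $n$. Put
\[
 n_i=1+i+i^2,\qquad e_{ij}=2+i+j+2ij,
\]
so that
\begin{equation}\label{eq:expand}
 N(a-b,\,ia-jb)=n_ia^2-e_{ij}ab+n_jb^2 .
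\end{equation}
Note that $n_i=N(1,i)\ne0$.

\begin{definition}
Let $q\equiv2\pmod3$. The graph $\Gamma_q$ has vertex set $\F^3$. The vertices $(i,a,z)$ and $(j,b,z')$ are adjacent if $i\ne j$, $a\ne b$, $e_{ij}\ne0$ and
\begin{equation}\label{eq:edge}
 z'=z+\frac{N(a-b,\,ia-jb)}{i-j}.
\end{equation}
\end{definition}

For even $q$ we have $e_{ij}=i+j$, so $\Gamma_q$ is the graph on $\F\times\GR$ described above.

\begin{theorem}\label{thm:gamma}
Let $q\equiv2\pmod3$.
\begin{enumerate}
\item[(a)] $\Gamma_q$ has $q^3$ vertices and minimum degree at least $(q-1)(q-2)$.
\item[(b)] $\Gamma_q$ contains no triangle.
\item[(c)] $\Gamma_q$ contains no $K_{3,5}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $(i,a,z)$. The coefficients in $e_{ij}=(2+i)+(1+2i)j$ are not both zero, since $3\ne0$. So there are at least $q-2$ admissible values of $j$. There are $q-1$ values of $b$, and $z'$ is then determined. This proves~(a).

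For the other parts, identify $(i,a,z)$ with the point $(i,z,a,ia)\in\F^4$. All vertices are then zeros of
\[
 H(v)=v_4-v_1v_3 .
\]
Let $P=P_0$ be the form of Lemma~\ref{lem:witt}. Its polar form $B(v,v')=P(v+v')-P(v)-P(v')$ is nondegenerate, because $3\ne0$. By~\eqref{eq:edge}, adjacent vertices $x,y$ satisfy $P(x-y)=0$.

We claim that
\begin{equation}\label{eq:claim}
 P(x-x')\ne0\quad\text{whenever $x\ne x'$ have a common neighbour $y$.}
\end{equation}
Otherwise $P$ vanishes at $x-y$, at $x'-y$ and at their difference, hence on their span. By Lemma~\ref{lem:witt} the three points $x,x',y$ are collinear. So the polynomial $t\mapsto H(y+t(x-y))$ has three roots. But if $x=(i,a,z)$ and $y=(j,b,z')$, it has degree $2$, with leading coefficient $-(i-j)(a-b)\ne0$. This proves~\eqref{eq:claim}, and~(b) follows.

It also follows that no three neighbours of a vertex $y$ are collinear. Indeed, on the line through two neighbours $x,x'$, the function $v\mapsto P(v-y)$ is a quadratic with leading coefficient $P(x-x')\ne0$.

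For (c), suppose that $x_1,x_2,x_3$ are all adjacent to $y_1,\dots,y_5$. For $r=2,3$ the function $P(v-x_r)-P(v-x_1)$ is affine in $v$, with linear part $-B(v,x_r-x_1)$. These two linear parts are independent, as $x_1,x_2,x_3$ are not collinear. So the $y_s$ lie in an affine plane $\Pi$. Let $W$ be its direction space.

No three of the $y_s$ are collinear, so any four of them lie on a pair of lines that misses the fifth. Hence they impose five independent conditions on the $6$-dimensional space of polynomials of degree at most $2$ on $\Pi$. Both $H(v)$ and $P(v-x_1)$ vanish at the $y_s$, and the second is a nonzero polynomial on $\Pi$ by Lemma~\ref{lem:witt}. Therefore $H(v)=\lambda P(v-x_1)$ on $\Pi$ for some $\lambda\in\F$. Comparing quadratic parts gives $-v_1v_3=\lambda P(v)$ on $W$. If $\lambda\ne0$, then $P_{1/\lambda}$ vanishes on $W$, contrary to Lemma~\ref{lem:witt}. So $\lambda=0$, and one of the linear forms $v_1,v_3$ is zero on $W$. Write $x_r=(i_r,a_r,z_r)$ and $y_s=(j_s,b_s,z'_s)$. We have shown that either all $j_s$ are equal or all $b_s$ are equal.

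\emph{Case 1: all $j_s$ equal $j$.} The $b_s$ are then distinct, by~\eqref{eq:edge}. By~\eqref{eq:expand}, each of the three polynomials
\[
 z_r+\frac{n_{i_r}a_r^2-e_{i_rj}\,a_rX+n_jX^2}{i_r-j}\qquad(r=1,2,3)
\]
takes the value $z'_s$ at $X=b_s$. So they coincide. The coefficient of $X^2$ determines $i_r$, because $n_j\ne0$. The coefficient of $X$ then determines $a_r$, because $e_{i_rj}\ne0$. The constant term determines $z_r$. Thus $x_1=x_2=x_3$, a contradiction.

\emph{Case 2: all $b_s$ equal $b$.} Now the $j_s$ are distinct. Each of the three rational functions
\[
 R_r(X)=z_r+\frac{N(a_r-b,\,i_ra_r-bX)}{i_r-X}\qquad(r=1,2,3)
\]
takes the value $z'_s$ at $X=j_s$. The difference of two of them has a numerator of degree at most $3$, so $R_1=R_2=R_3$. At $X=i_r$ the numerator displayed in $R_r$ equals $(a_r-b)^2n_{i_r}\ne0$. So $i_r$ is the only finite pole of $R_r$. It follows that $i_1=i_2=i_3$, and then that $(a_r-b)^2$ does not depend on $r$. Two of the $a_r$ are therefore equal, and so are the corresponding $z_r$. Two of the $x_r$ coincide, again a contradiction.
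\end{proof}

\begin{remark}
The idea of joining several copies of a group by conics, and excluding triangles by an anisotropic form, is due to~\cite{aksv}. They use a bounded number of copies and control the common neighbours of pairs. Here there are $q$ copies, and the units $u_{ij}$ also control the common neighbours of triples. Geometrically, $\Gamma_q$ is a subgraph of the collinearity graph of the generalized quadrangle $Q^-(5,q)$, on points that lie on a second quadric. It is well known that a set meeting each line of a generalized quadrangle in at most two points induces a triangle-free graph; see for instance~\cite{dgp}.
\end{remark}

\section{The graphs $G_q$ and their triangles}\label{sec:G}

Three vertices of $\Gamma_q$ are only guaranteed to have at most four common neighbours, since these lie on two conics. For $K_{3,3}$ we need an intersection of a line with a quadric. On the space of $2\times2$ matrices over $\F$, consider the nondegenerate symmetric bilinear form
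\[
 \langle x,y\rangle=\det(x+y)-\det x-\det y=x_{11}y_{22}+x_{22}y_{11}-x_{12}y_{21}-x_{21}y_{12}.
\]
It is invariant under conjugation and under left multiplication by $\SL_2(\F)$. For $x\in\SL_2(\F)$ we have $\langle x,y\rangle=\tr(x^{-1}y)$.

\begin{definition}
The graph $G_q$ has vertex set $\SL_2(\F)$, and $x,y$ are adjacent if $\langle x,y\rangle=-1$.
\end{definition}

There are no loops, since $\langle x,x\rangle=2\ne-1$. By the Cayley--Hamilton theorem, the neighbours of $x$ are the matrices $xa$, where $a$ has characteristic polynomial $Z^2+Z+1$.

\begin{lemma}\label{lem:noline}
Let $q\equiv2\pmod3$, and let $x,y$ be adjacent in $G_q$. If a matrix $\nu$ satisfies $\det\nu=\langle x,\nu\rangle=\langle y,\nu\rangle=0$, then $\nu=0$.
\end{lemma}

\begin{proof}
Multiplying on the left by $x^{-1}$, we may assume that $x=I$. Then $y$ has characteristic polynomial $Z^2+Z+1$, and $\nu$ has trace and determinant $0$. If $\nu\ne0$, we may conjugate so that $\nu=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $y_{21}=-\langle y,\nu\rangle=0$. So $y$ is triangular, and $y_{11}\in\F$ is a root of $Z^2+Z+1$. This is impossible.
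\end{proof}

\begin{theorem}\label{thm:G}
In (a)--(c), let $q\equiv2\pmod3$.
\begin{enumerate}
\item[(a)] If $x$ has first row $r$, then taking first rows is a bijection from the neighbours of $x$ onto $\F^2\setminus\F r$. So $G_q$ has $q^3-q$ vertices and is regular of degree $q^2-q$.
\item[(b)] Each edge $xy$ lies in exactly one triangle, whose third vertex is $-x-y$.
\item[(c)] $G_q$ contains no $K_{3,3}$.
\item[(d)] If instead $q\equiv1\pmod3$, then $G_q$ contains $K_{q,q}$, and each edge lies in $2q-1$ triangles.
\end{enumerate}
In particular, $G_{2^m}$ is $K_{3,3}$-free if and only if $m$ is odd.
\end{theorem}

\begin{proof}
The neighbour $xa$ has first row $r'=ra$. As $a$ has no eigenvalue in $\F$, we have $r'\notin\F r$. Moreover $r'a=ra^2=-r-r'$, so $r'$ determines $a$. Conversely, for any $r'\notin\F r$, the linear map $r\mapsto r'$, $r'\mapsto-r-r'$ has determinant $1$ and trace $-1$. This proves~(a).

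If $xy$ is an edge and $z=-x-y$, then $\det z=1+1-1=1$ and $\langle x,z\rangle=\langle y,z\rangle=-2+1=-1$. So $xyz$ is a triangle. Conversely, let $xyz$ be any triangle, and put $\nu=x+y+z$. Then $\det\nu=3-3=0$ and $\langle x,\nu\rangle=\langle y,\nu\rangle=2-1-1=0$. Lemma~\ref{lem:noline} gives $\nu=0$, which proves~(b).

For (c), we first show that no three neighbours of a vertex $x$ are collinear. Suppose they lie on the line $y+t\nu$, where $y$ is one of them and $\nu\ne0$. The polynomial
\[
 \det(y+t\nu)-1=t\langle y,\nu\rangle+t^2\det\nu
\]
has three roots, so $\langle y,\nu\rangle=\det\nu=0$. Also $\langle x,\nu\rangle=0$, because $\langle x,\cdot\rangle$ takes the value $-1$ at all three points. This contradicts Lemma~\ref{lem:noline}.

Now suppose that $x_1,x_2,x_3$ are all adjacent to $y_1,y_2,y_3$. Let $U$ be the span of the differences of the $x_r$, and let $W$ be the span of the differences of the $y_s$. Both have dimension $2$, by the previous paragraph. Since $\langle x_r,y_s\rangle$ is constant, $U$ and $x_1$ are orthogonal to $W$, and $y_1$ is orthogonal to $U$. The ambient space has dimension $4$, so $U=W^\perp$, and hence $x_1\in U$. Then $\langle x_1,y_1\rangle=0$, although $x_1y_1$ is an edge. This proves~(c).

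For (d), let $\omega\in\F$ be a root of $Z^2+Z+1$, and let $a=\mathrm{diag}(\omega,\omega^2)$. If $V$ is the group of upper unitriangular matrices, then every element of $V$ is adjacent to every element of $aV$. This gives $K_{q,q}$. Any edge can be moved to $\{I,a\}$ by a left multiplication and a conjugation. A common neighbour $z$ of $I$ and $a$ has $z_{11}+z_{22}=\omega^2z_{11}+\omega z_{22}=-1$, so its diagonal is $(\omega^2,\omega)$. The remaining condition $\det z=1$ reads $z_{12}z_{21}=0$, which has $2q-1$ solutions.
\end{proof}

\begin{remark}
The graph $G_q$ is a version of Brown's graph~\cite{brown}, with affine $3$-space replaced by the quadric $\det x=1$, and part~(c) adapts Brown's argument. What we add is the choice of the value $-1$. For this value, the condition that keeps lines out of the neighbourhoods also reduces the triangles to the solutions of the linear equation $x+y+z=0$.
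\end{remark}

\section{New lower bounds on $\ex(n,\{C_3,K_{3,t}\})$}\label{sec:bounds}

A linear equation can be avoided by restricting one matrix entry. For $A\subseteq\F^*$ let
\[
 T(A)=|\{(\alpha,\beta,\gamma)\in A^3:\alpha+\beta+\gamma=0\}|.
\]

\begin{proposition}\label{prop:A}
Let $q\equiv2\pmod3$ and $A\subseteq\F^*$. There is a $\{C_3,K_{3,3}\}$-free graph with $|A|q^2$ vertices and
\[
 q^2(q-1)\Bigl(\frac{|A|^2}{2}-\frac{T(A)}{6}\Bigr)
\]
edges.
\end{proposition}

\begin{proof}
Take the subgraph of $G_q$ induced by the matrices with $x_{11}\in A$. For each $\alpha\in A$ there are $q^2$ vertices $x$ with $x_{11}=\alpha$. For each $\beta\in\F$, exactly one of the $q$ rows with first entry $\beta$ is a multiple of the first row of such an $x$. So $x$ has $q-1$ neighbours $y$ with $y_{11}=\beta$, by Theorem~\ref{thm:G}(a). The subgraph therefore has $|A|^2q^2(q-1)/2$ edges. By Theorem~\ref{thm:G}(b) it has $T(A)q^2(q-1)/6$ triangles, and they are edge-disjoint. Delete one edge from each.
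\end{proof}

We use two published facts. First, the ratio of consecutive primes congruent to $2$ modulo $3$ tends to $1$, by the prime number theorem for arithmetic progressions. Second, for fixed $t\ge3$, a $K_{3,t}$-free bipartite graph with parts of sizes $n_1\le n_2$ has at most $(t-2)^{1/3}n_1n_2^{2/3}+O(n_2^{4/3})$ edges~\cite{furedi}. Subject to $n_1\le n_2$ and $n_1+n_2=n$, the main term is largest for $n_1=n_2$. Hence
\begin{equation}\label{eq:furedi}
 \zz(n,K_{3,t})\le\bigl((t-2)^{1/3}+o(1)\bigr)(n/2)^{5/3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $q=2^m$ with $m$ odd, and take $A=\{\alpha:\Tr(\alpha)=1\}$. A sum of three elements of $A$ has trace $1$, so $T(A)=0$. Proposition~\ref{prop:A} gives a graph with $n=q^3/2$ vertices and
\[
 \frac{q^4(q-1)}{8}=\Bigl(1-\frac1q\Bigr)\,2^{1/3}\,(n/2)^{5/3}
\]
edges. With~\eqref{eq:known} this gives the second bound in~(a).

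Next let $q=p$ be a prime with $p\equiv2\pmod3$, and let $A$ consist of the integers strictly between $p/4$ and $3p/4$. Then $|A|=p/2+O(1)$. Three elements of $A$ with sum $0$ in $\F$ have integer sum $p$ or $2p$, and $\alpha\mapsto p-\alpha$ exchanges these two cases. For the sum $p$ the upper bounds on the summands hold automatically, so there are $\frac12(p/4)^2+O(p)$ solutions. Hence $T(A)=p^2/16+O(p)$, and the graph of Proposition~\ref{prop:A} has
\[
 \Bigl(\frac18-\frac1{96}+o(1)\Bigr)p^5=\Bigl(\frac{11}{96}+o(1)\Bigr)p^5
\]
edges. Given $n$, choose $p=(1-o(1))(2n)^{1/3}$ with $|A|p^2\le n$, and add isolated vertices. Since $\frac{11}{96}(2n)^{5/3}=\frac{11}{12}2^{1/3}(n/2)^{5/3}$, the first bound in~(a) follows.

For (b), choose a prime $p\equiv2\pmod3$ with $p^3\le n$ and $p=(1-o(1))n^{1/3}$. By Theorem~\ref{thm:gamma}, the graph $\Gamma_p$ is $\{C_3,K_{3,5}\}$-free and has at least $(\frac12-o(1))n^{5/3}$ edges. Dividing by~\eqref{eq:furedi} with $t=5$ gives the ratio $2^{2/3}3^{-1/3}=(4/3)^{1/3}$.
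\end{proof}

\begin{corollary}
$k(K_{3,3})=5$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:intro}(a) shows that $k(K_{3,3})\ne3$. On the other hand,
\[
 \zz(n,K_{3,3})\le\ex(n,\{K_{3,3},C_3,C_5\})\le\ex(n,\{K_{3,3},C_5\})=(1+o(1))\,\zz(n,K_{3,3})
\]
by~\cite[Theorem~1.5]{aksv}.
\end{proof}

Table~\ref{tab:constants} collects the constants.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
 & bipartite, & triangle-free, & triangle-free, & all graphs,\\
$F$ & upper bound & all large $n$ & infinitely many $n$ & upper bound\\
\midrule
$K_{3,3}$ & 0.3150 & 0.3638 & 0.3969 & 0.5000\\
$K_{3,5}$ & 0.4543 & 0.5000 & 0.5000 & 0.7211\\
\bottomrule
\end{tabular}
\caption{Asymptotic coefficients of $n^{5/3}$ for $F$-free graphs, rounded to four places. The upper bounds are from~\cite{furedi}. The two middle columns are the lower bounds of Theorem~\ref{thm:intro}.}\label{tab:constants}
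\end{table}

\section{One triangle per edge}\label{sec:triples}

The graph $G_q$ itself gives two asymptotically exact results. A triple system is \emph{linear} if any two of its triples share at most one point. It contains a \emph{Berge} copy of a graph $F$ if $F$ can be placed on its points so that the edges of $F$ lie in distinct triples.

\begin{corollary}
\begin{enumerate}
\item[(a)] $\ex(n,\{K_4^-,K_{3,3}\})=(\frac12+o(1))\,n^{5/3}$.
\item[(b)] The largest linear triple system on $n$ points with no Berge triangle and no Berge $K_{3,3}$ has $(\frac16+o(1))\,n^{5/3}$ triples.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a prime $p\equiv2\pmod3$ with $p^3\le n$ and $p=(1-o(1))n^{1/3}$. By Theorem~\ref{thm:G}, the graph $G_p$ has $(\frac12-o(1))n^{5/3}$ edges and contains neither $K_4^-$ nor $K_{3,3}$. Together with~\eqref{eq:known} this proves~(a).

The triangles of $G_p$ form a linear system of $(\frac16-o(1))n^{5/3}$ triples. It has no Berge $K_{3,3}$, since $G_p$ has no $K_{3,3}$. It has no Berge triangle, since the three edges of a triangle of $G_p$ lie in one triple and in no other.

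For the upper bound, take any system as in~(b), and let $S$ be the graph of all pairs covered by its triples. By linearity $S$ has three edges for each triple. As there is no Berge triangle, every triangle of $S$ is a triple of the system. Suppose that $S$ contains $K_{3,3}$. This is not a Berge copy, so two of its edges, say $xy$ and $xy'$, lie in one triple $\{x,y,y'\}$. If $x'\ne x$ is on the same side of the copy as $x$, then $x'yy'$ is a triangle of $S$. So $\{x',y,y'\}$ is also a triple, contrary to linearity. Hence $S$ is $K_{3,3}$-free, and~\eqref{eq:known} applies.
\end{proof}

\begin{remark}
Our use of $G_q$ parallels known uses of the polarity graph of a projective plane, which is $C_4$-free and has almost every edge in exactly one triangle. Its triangles give the triple systems of Lazebnik and Verstra\"ete~\cite{lv}. Triangle-free induced subgraphs on about half of its vertices were found by Parsons~\cite{parsons} and by Mattheus, Pavese and Storme~\cite{mps}. For $C_4$, keeping half of the vertices only matches the bipartite constant. For $K_{3,3}$ it gains the factor $2^{1/3}$.
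\end{remark}

\section{Concluding remarks}

\begin{enumerate}
\item The asymptotics of $\ex(n,\{C_3,K_{3,3}\})$ remain undetermined. We have no upper bound better than the one in~\eqref{eq:known}, so a gap of $2^{1/3}$ remains even for $n=2^{3m-1}$ with $m$ odd.
\item For general $n$ we lose a further factor $11/12$. The reason is that the trace provides a set $A$ of density $1/2$ with $T(A)=0$, whereas our set in a prime field has $T(A)>0$. We do not know whether this loss is necessary.
\item The case of $K_{3,4}$ lies exactly on the boundary of our method. The graphs on $2^{3m-1}$ vertices in Section~\ref{sec:bounds} have $(2^{1/3}-o(1))(n/2)^{5/3}$ edges, which is the bound~\eqref{eq:furedi} for $t=4$. Any constant-factor improvement would show that $k(K_{3,4})\ne3$.
\end{enumerate}

\end{document}
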